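# A finiteness theorem for manifold submetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Krannich, Lytchak and Radeschi that manifold submetries with bounded geometry and noncollapsed base have finitely many foliated homeomorphism types. The homeomorphisms can be taken $(1+\varepsilon)$-bi-Lipschitz. We also extend their smooth finiteness theorem for isoparametric foliations to the missing dimension five, prove finiteness for polar foliations of any codimension, and obtain a bi-Lipschitz slice theorem for transnormal submetries.

## 1. Introduction

A map $P:M\to Y$ from a complete connected Riemannian manifold is a *submetry* if it maps each ball onto the ball of the same radius about the image of the centre. Its fibres, the *leaves*, are equidistant. It is *transnormal* if all leaves are manifolds without boundary, and a *manifold submetry* if they are smooth submanifolds. Leaves may be disconnected and may have different dimensions. Examples include Riemannian submersions, quotient maps of compact isometry groups, and singular Riemannian foliations with closed leaves. The base $Y$ is an Alexandrov space when $M$ has a lower curvature bound, and $\operatorname{vol}$ denotes its top-dimensional Hausdorff measure.

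Fix $n$ and $\kappa,v,d_0>0$. Let $\mathcal M$ be the class of closed connected Riemannian $n$-manifolds with
$$|\sec|\le\kappa,\qquad \operatorname{vol}\ge v,\qquad \operatorname{diam}\le d_0 .$$
Let $\mathcal S$ be the class of transnormal submetries $P:M\to Y$ with $M\in\mathcal M$ and $\operatorname{vol}Y\ge v$.

**Conjecture** (Krannich–Lytchak–Radeschi [KLR, Conjecture 1.8]). *The manifold submetries in $\mathcal S$ have finitely many foliated homeomorphism types.*

The bound on $\operatorname{vol}Y$ is needed, as the circle actions on $S^3$ with weights $(1,p)$ show.

**Previous results.** Finiteness was known for Riemannian submersions (Wu [Wu], Tapp [Ta]) and for noncollapsed isometric group actions (Harvey [Ha]). Perelman's stability theorem [Ka] gives finitely many homeomorphism types of bases $Y$. In [KLR] the conjecture is verified for $\dim Y=1$. That paper also proves that isoparametric foliations of codimension one on manifolds in $\mathcal M$ with finite fundamental group have finitely many foliated diffeomorphism types, provided $n\ne5$. The proof uses a fact about isotopies of $(n-1)$-manifolds that is false for $n=5$.

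**New results.** Call $P:M\to Y$ and $P':M'\to Y'$ *$\lambda$-equivalent* if there are $\lambda$-bi-Lipschitz homeomorphisms $\Phi:M\to M'$ and $\Psi:Y\to Y'$ with $P'\Phi=\Psi P$.

**Theorem A.** *For every $\varepsilon>0$ there is a finite subset of $\mathcal S$ such that each member of $\mathcal S$ is $(1+\varepsilon)$-equivalent to a member of that subset. In particular, the conjecture holds.*

A singular Riemannian foliation is *polar* if every point lies on a *section*, a complete immersed submanifold that meets all leaves, always orthogonally. Foliations of codimension one are polar.

**Theorem B.**

1. *The manifold submetries in $\mathcal S$ whose base is an interval have finitely many foliated diffeomorphism types.*
2. *On manifolds in $\mathcal M$ with finite fundamental group there are finitely many polar foliations, of any codimension, up to foliated bi-Lipschitz homeomorphism. In codimension one there are finitely many up to foliated diffeomorphism, also for $n=5$.*

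Part 2 makes no assumption on the leaf space. We do not claim smooth finiteness in higher codimension.

Kapovitch and Lytchak asked whether a version of the slice theorem holds for transnormal submetries [KL, Question 1.14]. It was known for singular Riemannian foliations [MR], and slices were known over strata of codimension one in the base [LW].

**Theorem C.** *Let $P:M\to Y$ be a transnormal submetry, where $M$ has bounded curvature and positive injectivity radius. Let $x\in M$, $y=Px$ and $\varepsilon>0$. For some $r>0$ there are open $(1+\varepsilon)$-bi-Lipschitz embeddings*
$$\Phi:B(0,r)\subset T_xM\to M,\qquad \Psi:B(0,r)\subset T_yY\to Y$$
*with $\Phi(0)=x$ and $P\Phi=\Psi\circ d_xP$.*

Thus near $x$ the decomposition into leaves is the product of a disc in the leaf with the infinitesimal decomposition of the normal space.

**Method.** The starting point is an idea of Li and Xu [LX]. To compare two $C^0$-close almost Riemannian submersions, they blow both up. The limits are linear projections at bounded distance, so their fibres are parallel. Hence the vertical spaces of the two maps are close, and moving each point to the correct fibre is almost an isometry.

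We carry this out one singular stratum at a time. Lemma 1 is the Euclidean rigidity statement for singular limits. Proposition 5 replaces their bounds on the second fundamental form and the integrability tensor, which fail near singular leaves. Lemma 7 is the closeness of vertical spaces. We also use distance coordinates as in [BGP] and a Whitney-type covering.

## 2. Background

We use standard Alexandrov geometry [BGP]: strainers, non-branching of geodesics, the Bishop–Gromov inequality, and weak convergence of volume in noncollapsed limits. Cut loci have measure zero [OS].

Let $P:M\to Y$ be a transnormal submetry. Write $L_p$ for the leaf through $p$, and
$$D(p,q)=d(Pp,Pq)=d(p,L_q).$$
We identify submetries that have the same pseudometric $D$. We need the following facts from [KL].

**(F1)** [§§2–3] $Y$ inherits any lower curvature bound of $M$. Minimal geodesics of $Y$ lift to minimal geodesics from any point over their initial point. If the pointed total spaces of a sequence of submetries converge, then the submetries subconverge, and fibres converge to fibres.

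**(F2)** [§§3, 5, 12] The differential $d_xP:T_xM\to T_{Px}Y$ exists and is a homogeneous transnormal submetry. Its zero fibre is $V_x=T_xL_x$. It is invariant under translations by $V_x$ and preserves norms on the *horizontal space* $H_x=V_x^\perp$.

**(F3)** [Theorem 1.9, Propositions 3.2 and 12.7] A geodesic that starts horizontally stays horizontal and projects to a quasigeodesic. For $h\in H_x$, the point $P(\exp_xh)$ depends only on $y=Px$ and $d_xP(h)$.

This defines $\exp_y:T_yY\to Y$. Since $d_xP|_{H_x}$ is a submetry, $\exp_y$ inherits the Lipschitz bounds of $\exp_x$ on balls about $0$.

**(F4)** [Corollary 1.5, Theorem 1.6, §12] Each tangent cone splits as $T_yY=\mathbb R^{k(y)}\times C$, where $C$ is a cone in which all angles at the vertex are at most $\pi/2$. The set $\{y:k(y)=k\}$ is a $k$-manifold. Its preimage $S_k$ is a $C^{1,1}$ submanifold, on which $P$ is a submersion. So $S_k$ has dimension $k+\dim V_x$ at $x$.

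We put $Z_k=S_0\cup\dots\cup S_k$ and $Z_{-1}=\emptyset$.

**(F5)** Under uniform bounds on curvature and injectivity radius, a limit of transnormal submetries with noncollapsing bases is transnormal [Corollary 12.6]. In such a limit, horizontal vectors converge to horizontal vectors.

The second assertion follows from (F3), because noncollapsed limits of quasigeodesics are quasigeodesics, and quasigeodesics have unit one-sided derivatives [Pe, §5.1].

## 3. Uniform conical structure

A sequence of transnormal submetries $P_i:(M_i^n,x_i)\to(Y_i^m,y_i)$, with $m\ge1$, is *admissible* if
$$|\sec M_i|\le1,\qquad \operatorname{inj}M_i\ge1,\qquad \inf_i\operatorname{vol}B(y_i,1)>0 .$$
Moving the base points by bounded distances preserves admissibility.

For $s_i\to0$, a *blow-up at $x_i$ at scale $s_i$* is a subsequential limit $Q:\mathbb R^n\to X$ of the maps
$$\xi\mapsto P_i(\exp_{x_i}s_i\xi)\in s_i^{-1}Y_i .$$
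By Bishop–Gromov and (F5), $Q$ is a transnormal submetry, and $X$ is $m$-dimensional and nonnegatively curved, with Euclidean volume growth. Call any such $Q$ a *model*. Limits of the differentials $d_{x_i}P_i$ are also models.

**Lemma 1.** *For each model $Q$ there is a point $o$ with $Q(o+\cdot)=d_oQ$. Hence $X=\mathbb R^l\times C$ as in (F4). There is an orthogonal splitting $\mathbb R^n=V\oplus A\oplus U$, with $A\cong\mathbb R^l$, such that*
$$Q(o+w+a+u)=(a,\bar Q(u)),\qquad |\bar Q(u)|=|u| \qquad (w\in V,\ a\in A,\ u\in U).$$

*Proof.* To find $o$, divide by the largest linear subspace whose translations preserve every leaf. So assume that this subspace is zero.

We claim that the leaves are compact. They are at finite Hausdorff distance from each other, so otherwise the leaf through $0$ contains points $p_j\to\infty$. Rescale by $|p_j|^{-1}$ and pass to a limit $Q_\infty$. Its base is the asymptotic cone of $X$, and there is no collapse. The fibre $L_\infty$ over the vertex contains $0$ and a unit vector.

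Every geodesic from the vertex extends to a ray. Lifting the extension shows that each point of $\mathbb R^n$ has a unique nearest point in $L_\infty$. By Motzkin's theorem $L_\infty$ is convex. It is also closed and a manifold without boundary, so it is a nonzero linear subspace.

By (F5), each horizontal vector of $Q$, at any point, is horizontal for $Q_\infty$ at $0$, and so is orthogonal to $L_\infty$. The gradient of the distance from a leaf of $Q$ is horizontal wherever it exists. Thus these distance functions, and hence all leaves, are invariant under $L_\infty$. This contradiction proves the claim.

Fix a leaf $L$ and put $r(p)=\max_{q\in L}|p-q|$. A segment realizing the maximum is normal to $L$, so it is horizontal. By (F3), every point of $L_p$ is joined to $L$ by a segment of the same length. Hence $r$ is constant on leaves. Since $r^2$ is proper and strictly convex, it has a unique minimum point $o$, and $\{o\}$ is a leaf.

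All rays from $o$ therefore project to rays. By (F3) and non-branching, $Q(o+a)=Q(o+b)$ if and only if $d_oQ(a)=d_oQ(b)$. The two submetries have the same leaves, so they coincide.

Finally, the $\mathbb R^l$-component of $d_oQ$ is a submetry between Euclidean spaces, hence the orthogonal projection onto a subspace $A$. Lines parallel to $\mathbb R^l$ must then lift to lines parallel to $A$. Together with (F2), this gives the formula. ∎

Call $\mathbb R^l\times\{0\}$ the *spine* of $X$. Its preimage is $o+(V\oplus A)$. We have $k(z)=l$ on the spine and $k(z)>l$ elsewhere, because the radial direction splits off. So the spine depends only on $X$.

A model is *centred* if $Q(0)$ lies in the spine. In that case we can take $o=0$. For $Q=d_xP$ we write $A_x$ for $A$, and $W_x=V_x\oplus A_x$.

**Lemma 2.**

1. *If cones $\mathbb R^{k_i}\times C_i$ as in (F4), based at their vertices, converge to such a cone $\mathbb R^l\times C$, then $k_i=l$ for large $i$, and the spines converge.*
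2. *If points $z_i$ in bases of submetries converge to a point $z$ in a noncollapsed limit base, then $k(z_i)\ge k(z)$ for large $i$. In particular, each $Z_k$ is closed.*

*Proof.* A limit of the $C_i$ has no angle larger than $\pi/2$ at its vertex, so it has no Euclidean factor. This proves (1).

For (2), the point $z$ has a $(k(z),\delta)$-strainer for every $\delta>0$, and hence so does $z_i$ for large $i$. In $\mathbb R^{k(z_i)}\times C_i$, two almost opposite unit vectors are both close to $\mathbb R^{k(z_i)}$. This factor therefore contains $k(z)$ almost orthonormal vectors. ∎

Let $t_i\to0$. Say that $(x_i,t_i)$ is *well centred* if every blow-up at $x_i$, along any subsequence and at any scales $0<s_i\le t_i$, is centred. This depends only on $y_i$ and $t_i$.

**Lemma 3.** *Let $(x_i,t_i)$ be well centred and let $0<s_i\le t_i$. Pass to a subsequence along which the following limits exist:*

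- *$Q_0:\mathbb R^n\to X_0$, the limit of $d_{x_i}P_i$;*
- *$Q_1:\mathbb R^n\to X_1$, the blow-up at scale $s_i$;*
- *$e:X_0\to X_1$, the limit of $a\mapsto\exp_{y_i}(s_ia)$.*

*Then $Q_1=eQ_0$ and $e$ is an isometry.*

*Proof.* The fibres through $0$ of $Q_0$ and $Q_1$ are subspaces $V^0=\lim V_{x_i}$ and $V^1$. Each $Q_j$ is $V^j$-invariant. By (F3), $Q_1=eQ_0$ on $(V^0)^\perp$. By (F5), $V^1\subset V^0$.

The function
$$\lambda_i(s)=s^{-1}\max\{D_i(\exp_{x_i}sw,x_i):w\in V_{x_i},\ |w|\le1\}$$
is continuous and tends to $0$ as $s\to0$. The limit of $\lambda_i(s_i)$ is $0$ if $V^1=V^0$, and is $1$ otherwise. This holds for every choice of scales and subsequence. So for large $i$, the function $\lambda_i$ omits the value $1/2$ on $(0,t_i]$, and hence stays below it. Thus $V^1=V^0$ and $Q_1=eQ_0$ everywhere. It follows that $e$ is a submetry that preserves the distance to the vertex.

If $e$ is injective, it is an isometry. Suppose instead that $e(a)=e(b)$ with $a\ne b$. Almost every $z\in X_1$ is an interior point of a minimal geodesic from $e(a)$. Its lifts from $a$ and from $b$ pass through different points over $z$, since geodesics do not branch. So almost every point has at least two preimages. As $e$ is $1$-Lipschitz, the area inequality gives
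$$\operatorname{vol}B_{X_1}(0,1)\le\tfrac12\operatorname{vol}B_{X_0}(0,1).$$

Now the function
$$\mu_i(s)=\operatorname{vol}B(y_i,s)\,/\operatorname{vol}B_{T_{y_i}Y_i}(0,s)$$
is continuous and tends to $1$ as $s\to0$. Each limit of $\mu_i(s_i)$ is $1$ if the corresponding $e$ is injective, and at most $1/2$ otherwise. As before, $\mu_i>3/4$ on $(0,t_i]$ for large $i$. So $e$ is always injective. ∎

**Lemma 4.** *Suppose that $(t_i^{-1}Y_i,y_i)$ converges to the base $X$ of a blow-up, with spine of dimension $l$. Every point $o$ of the spine is a limit of points $z_i\in t_i^{-1}Y_i$ with $k(z_i)=l$ for large $i$.*

*Proof.* It suffices to find $z_i\to o$ such that points over $z_i$ are well centred with respect to $t_i$. Then $T_{z_i}Y_i\to(X,o)$ by Lemma 3, and Lemma 2(1) applies. Measure all distances and volumes in $t_i^{-1}Y_i$.

Put
$$F_i(y)=\int(1-d(y,z))_+\,dz=\int_0^1\operatorname{vol}B(y,r)\,dr .$$
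These functions converge, uniformly on bounded sets, to the corresponding function $F$ on $X$. Since $X$ is a cone with vertex $o$, Bishop–Gromov gives $F\ge F(o)$.

Choose $o_i\to o$. Let $z_i$ minimize $F_i+\eta_id(o_i,\cdot)$ on $\bar B(o_i,1)$, where $\eta_i\to0$ slowly enough that $z_i\to o$. Then
$$F_i(z_i)-F_i(a)\le\eta_i\,d(a,z_i)\qquad(a\in\bar B(o_i,1)).\tag{1}$$

At scales $s_i\le 1$ bounded away from zero, blow-ups at $z_i$ are rescalings of $(X,o)$, so they are centred. Suppose that a blow-up at scales $s_i\to0$ is not centred. Write its base as $\mathbb R^{l'}\times C'$, with $z_i\to(0,w)$ and $w\ne0$. Choose $a_i$ converging to the vertex $(0,0)$. Replacing $s_i$ by $d(a_i,z_i)$, we may assume $|w|=1$. Set
$$u_i(z)=\frac{d(z_i,z)-d(a_i,z)}{s_i}.$$
Then $|u_i|\le1$, and $u_i$ is nonincreasing along minimal geodesics from $a_i$.

In the blow-up, $u_i$ converges to a function $u$. Let $\theta(z)$ be the angle at the vertex between $z$ and $(0,w)$. By (F4), $\theta\le\pi/2$. By the law of cosines,
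$$u(z)\le\frac1{2|z|}-\cos\theta(z).\tag{2}$$
For each fixed $\rho$, monotonicity therefore gives $u_i\le1/\rho$ outside $B(a_i,\rho s_i)$ for large $i$. Hence
$$\int_{B(a_i,2)}(u_i)_+\to0 .\tag{3}$$

For $c>0$, the set $G_i=\{u_i\ge-c\}$ is star-shaped about $a_i$. Contracting along geodesics, as in the proof of Bishop–Gromov, gives
$$\operatorname{vol}\big(G_i\cap B(a_i,1)\big)\le c_m(\rho s_i)^{-m}\operatorname{vol}\big(G_i\cap\bar B(a_i,\rho s_i)\big).$$
Let $i\to\infty$ and then $\rho\to\infty$. By (2), the upper limit of the left side is at most
$$c_m\operatorname{vol}\{z:|z|\le1,\ \cos\theta(z)\le c\}.$$
This tends to $0$ with $c$, because $\{\theta=\pi/2\}$ is the cone over a metric sphere and so is null. (For $m=1$ we have $\theta\equiv0$.)

We can thus fix $c,c'>0$ with $\operatorname{vol}(B(a_i,1)\setminus G_i)\ge c'$ for large $i$. The integrand of $F_i(z_i)-F_i(a_i)$ is at least $cs_i$ on that set. It is at least $-s_i(u_i)_+$ everywhere, and it vanishes outside $B(a_i,2)$. By (3),
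$$F_i(z_i)-F_i(a_i)\ge s_i\,(cc'-o(1)).$$
This contradicts (1). ∎

**Proposition 5.** *In an admissible sequence, let $x_i\in S_k$, $t_i\to0$ and $d(x_i,Z_{k-1})/t_i\to\infty$. Then $(x_i,t_i)$ is well centred. In particular, along a subsequence where $d_{x_i}P_i$ converges, every blow-up at scales $s_i\le t_i$ equals its limit. Moreover, if $\bar x_i\in L_{x_i}$, and $\xi_i\in T_{x_i}M_i$ and $\bar\xi_i\in T_{\bar x_i}M_i$ are bounded, then*
$$s_i^{-1}D_i(\exp s_i\xi_i,\ \exp s_i\bar\xi_i)=d(dP_i\,\xi_i,\ dP_i\,\bar\xi_i)+o(1).\tag{4}$$

*Proof.* Take a blow-up at scales $s_i\le t_i$, with base point $z$ and spine of dimension $l$. By Lemma 4, there are points of $S_l$ within $O(s_i)$ of $x_i$. So $l\ge k$. By Lemma 2(2), $k\ge k(z)\ge l$. Thus $k(z)=l$, and the blow-up is centred.

The remaining claims follow from Lemma 3, applied at $x_i$ and at $\bar x_i$. The map $e$ is the same for both. ∎

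## 4. Stability

Let $\Omega\subset\mathbb R^N$ be either a closed connected $n$-dimensional submanifold, or an open ball with $N=n$. Let $\Pi$ be the nearest-point retraction onto $\Omega$, which is the identity in the second case. For compact $K\subset\Omega$, call a sequence of maps $\Phi_i:K\to\Omega$ *small* if
$$\sup|\Phi_i-\mathrm{id}|+\operatorname{Lip}(\Phi_i-\mathrm{id})\to0 .$$

**Theorem 6.** *Let $P_i:M_i\to Y_i^m$ and $P_i':M_i'\to Y_i'^{\,m}$ be transnormal submetries. Let $\Omega$ be smoothly identified with an open subset of each $M_i$ and each $M_i'$. Assume that:*

- *both sequences are admissible at a fixed point of $\Omega$;*
- *their metrics converge in $C^1_{\rm loc}(\Omega)$ to the same metric;*
- *$D_i-D_i'\to0$ locally uniformly on $\Omega\times\Omega$.*

*Then for each compact $K\subset\Omega$ there are small maps $\Phi_i:K\to\Omega$, defined for large $i$, that send each $S_k\cap K$ into $S_k'$ and satisfy*
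$$|D_i'(\Phi_ip,\Phi_iq)-D_i(p,q)|\le o(1)\,D_i(p,q)\qquad(p,q\in K).$$

From now on we omit the index $i$. The symbol $o(\cdot)$ refers to $i\to\infty$ and is **uniform in all points and choices involved**. Primed objects belong to $P'$. On compact subsets of $\Omega$, the Riemannian and Euclidean distances are uniformly comparable.

The Christoffel symbols are locally uniformly bounded, so $\exp_x\xi=x+\xi+O(|\xi|^2)$. Thus for small $\Phi$ and $|\xi|=o(1)$,
$$\Phi(\exp_x\xi)=\exp'_{\Phi x}\xi'+o(|\xi|),\tag{5}$$
where $\xi'$ is the Euclidean projection of $\xi$ to $T_{\Phi x}\Omega$.

Put $R_k(p)=\min\{1,d(p,Z_{k-1})\}$. This function is $1$-Lipschitz for $D$, so it descends to $Y$. We prove the following statement by induction on $k$.

**$(H_k)$** *For each compact $K$ there are small maps $\Phi:K\to\Omega$, sending $S_j\cap K$ into $S_j'$ for $j<k$, and positive numbers $\varepsilon\to0$, such that*
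$$|D'(\Phi p,\Phi q)-D(p,q)|\le\varepsilon\,\big(D(p,q)+R_k(p)\big)\qquad(p,q\in K).$$

Since $R_0=1$, the identity satisfies $(H_0)$. Since $R_{m+1}=0$, the statement $(H_{m+1})$ is the theorem.

Assume $(H_k)$ and fix $K$. Choose compact sets with $K\subset\operatorname{int}K_1$ and $K_1\subset\operatorname{int}K_2$. Take $\Phi$ and $\varepsilon$ as in $(H_k)$ for $K_2$. Define two scale functions
$$t=\varepsilon^{1/2}R_k,\qquad T=\varepsilon^{1/4}R_k .$$
Then $\varepsilon R_k=o(t)$, $t=o(T)$ and $T=o(R_k)$. Both $t$ and $T$ are $o(1)$-Lipschitz for $D$. Write
$$S=S_k,\quad S'=S_k',\quad S^\circ=S\cap K_1,\qquad E=P(S),\quad E'=P'(S'),\quad E^\circ=P(S^\circ).$$

### 4.1. Common charts for the two strata

For $x\in S^\circ$, let $\pi:\mathbb R^N\to A_x$ and $\sigma:\mathbb R^N\to V_x$ be the Euclidean projection to $T_x\Omega$ followed by the Riemannian orthogonal projections. The spaces $A_x$ and $V_x$ carry the Riemannian norm.

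Given $y_0\in E^\circ$, choose $x_0\in S^\circ$ over it and an orthonormal basis $a_1,\dots,a_k$ of $A_{x_0}$. Put $p_j=\exp_{x_0}(-T(x_0)a_j)$ and
$$f=\big(d(Pp_j,\cdot)\big)_j:Y\to\mathbb R^k,\qquad f'=\big(d(P'\Phi p_j,\cdot)\big)_j:Y'\to\mathbb R^k .$$
Call $(f,f')$ a *coordinate pair at $y_0$*.

**Lemma 7.** *Fix $b>0$. Let $x\in S^\circ$, $t=t(x)$, $B=B(x,bt)$ and $B'=B(\Phi x,bt)$. Let $(f,f')$ be a coordinate pair at a point within $bt$ of $Px$. For large $i$, uniformly in these choices:*

1. *$B'$ misses $Z'_{k-1}$, and $S'\cap B'$ is a manifold of dimension $k+\dim V_x$ that is closed in $B'$. It contains a point $x'$ with $|x'-\Phi x|=o(t)$.*
2. *For $p,q\in S\cap B$,*
$$q-p=(\pi+\sigma)(q-p)+o(|q-p|),\qquad D(p,q)=|\pi(q-p)|+o(|q-p|).$$
*The same holds for $p,q\in S'\cap B'$, with $D'$ in place of $D$ and with the same $\pi,\sigma$.*
3. *There is a linear isometry $I:A_x\to\mathbb R^k$ such that $fP-I\pi$ on $B$ and $f'P'-I\pi$ on $B'$ are $o(1)$-Lipschitz. Also $|f'P'\Phi x-fPx|=o(t)$.*

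*Proof.* It suffices to show that every sequence of choices has a subsequence along which the assertions hold. So assume that $x$ converges and that $d_xP$ converges to a model $Q$. By Lemma 2(1), $Q$ is centred with spine of dimension $k$. The spaces $V_x$ and $A_x$ converge to its spaces $V$ and $A$.

By Proposition 5, the blow-ups of $P$ at $x$ at scales $t$ and $T=T(x)$ equal $Q$. By $(H_k)$ and (5), so do the blow-ups of $P'$ at $\Phi x$ at these two scales. Lemma 2(2) gives $d(\Phi x,Z'_{k-1})/T\to\infty$. Lemma 4, at scale $t$, gives $x'$.

Let $p\in S'\cap B'$. Since $t=o(T)$, the blow-up of $P'$ at $p$ at scale $T$ is again $Q$. By Proposition 5, $d_pP'\to Q$, and the blow-up at $p$ at every smaller scale is also $Q$. The same holds for $P$ at any $p\in S\cap B$. In particular $V_p'\to V$. Together with (F4) and the closedness of $Z_k'$, this proves (1).

For (2), blow up at $p$ at scale $|q-p|$. Let $w$ be a limit of $(q-p)/|q-p|$. Lemma 2(2) gives $k(Qw)\le k$, so $Qw$ lies in the spine. Hence $w\in V\oplus A$, and $|Qw|$ is the length of the $A$-component of $w$. This is (2).

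For (3), note that $T(x_0)/T\to1$ and $d(y_0,Px)=o(T)$. Apply Proposition 5 and Lemma 3 at $x_0$. They show that, in the blow-up at scale $T$, the points $Pp_j$ converge to an orthonormal basis of the spine. Write these limits as $Q(-e_j)$, where $(e_j)$ is an orthonormal basis of $A$.

In the blow-up at $x$, the function $f_jP/T$ converges to the distance from the affine space $-e_j+V$. By $(H_k)$ and (5), the function $f_j'P'/T$ has the same limit in the blow-up at $\Phi x$. Both functions are distances from leaves. So any shortest geodesic to the relevant leaf, from a point within $O(t)$ of $x$ or of $\Phi x$, converges to the segment $[0,-e_j]$.

Hence, at such points, the gradients of $f_jP$ and $f_j'P'$ converge uniformly to $e_j$ wherever they exist. Integration gives the first assertion of (3). The second follows from $(H_k)$ for the pairs $(x,p_j)$. ∎

Since $b$ is arbitrary, Lemma 7 has three consequences.

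**Charts on the strata.** Define maps to $\mathbb R^k\times V_x$ by
$$\chi(p)=\big(fPp-fPx,\ \sigma(p-x)\big),\qquad \chi'(p)=\big(f'P'p-fPx,\ \sigma(p-\Phi x)\big).$$
Let $\Lambda(a,w)=I^{-1}a+w$, an isometry onto $W_x$. For $p,q\in S\cap B$,
$$q-p=\Lambda(\chi q-\chi p)+o(|q-p|).\tag{6}$$
The same formula holds for $\chi'$ on $S'\cap B'$. So both maps are $(1+o(1))$-bi-Lipschitz on these sets, with $\chi(x)=0$ and $\chi'(x')=o(t)$.

By invariance of domain, $\chi'(S'\cap B')$ is open. Its intersection with $B(0,bt/2)$ is nonempty. It is also closed in that ball, because $S'\cap\bar B(\Phi x,3bt/4)$ is compact. Hence
$$\chi'(S'\cap B')\supset B(0,bt/2).\tag{7}$$

**Charts on the base.** Any two points of $E'\cap B(P'\Phi x,bt)$ have lifts in $3B'$ that realize their distance. By Lemma 7(2,3), $f'$ is therefore $(1+o(1))$-bi-Lipschitz on this set. By (7), its image contains $B(fPx,bt/2)$. Likewise, $f$ is $(1+o(1))$-bi-Lipschitz on $E\cap B(Px,bt)$.

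**Change of coordinates.** Let $y_1,y_2\in E\cap B(Px,bt)$ and $y_1',y_2'\in E'\cap B(P'\Phi x,bt)$. Choose distance-realizing lifts $p,q\in3B$ and $p',q'\in3B'$. Then
$$|(f'y_2'-fy_2)-(f'y_1'-fy_1)|=\big|\pi\big((q'-p')-(q-p)\big)\big|+o\big(d(y_1,y_2)+d(y_1',y_2')\big).\tag{8}$$
The main term on the right does not involve $(f,f')$. Suppose that the left side is $o(d(y_1,y_2))$ for one coordinate pair. Then $d(y_1',y_2')=(1+o(1))\,d(y_1,y_2)$. So the left side is $o(d(y_1,y_2))$ for every coordinate pair at a point within $bt$ of $Px$.

### 4.2. The map of the base stratum

We use the following covering in both $E^\circ$ and $S^\circ$. Choose a maximal family of centres whose balls of radius $t/4$ are disjoint. The concentric balls $B_\alpha$ of radius $t_\alpha$, the value of $t$ at the centre, then cover. By Bishop–Gromov, each $10B_\alpha$ meets boundedly many others. So we can colour the balls, with a number of colours independent of $i$, so that the balls $10B_\alpha$ of any one colour are disjoint.

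We also use McShane's extension theorem in each coordinate, followed by truncation. It extends a vector-valued function that is $o(1)$-Lipschitz and of size $o(t_\alpha)$ to one with the same properties. A function with empty domain is extended by zero.

**Claim 1.** *There is a map $\psi:E^\circ\to E'$ such that:*

- *(a) $d(\psi Px,P'\Phi x)=o(t(x))$ for all $x\in S^\circ$;*
- *(b) for each coordinate pair at each $y_0\in E^\circ$, the function $f'\psi-f$ is $o(1)$-Lipschitz on $E^\circ\cap B(y_0,5t(y_0))$.*

By Lemma 7(3), property (a) implies that the function in (b) has size $o(t(y_0))$.

*Proof.* We add one colour at a time. Suppose that $\psi$ is defined on the part $O\subset E^\circ$ covered by the earlier colours, and satisfies (a) and (b) there.

Let $B_\alpha$ have the next colour. Choose $x_\alpha\in S^\circ$ over its centre, and a coordinate pair at that centre. Extend $h=f'\psi-f$ from $O\cap5B_\alpha$ to $5B_\alpha$. For $y\in E^\circ\cap B_\alpha$, define $\psi y$ to be the unique point of $E'\cap B(P'\Phi x_\alpha,20t_\alpha)$ with
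$$f'\psi y=fy+h(y).$$
By (a) and $(H_k)$, the old values on $O\cap B_\alpha$ lie in the same ball. So the two definitions agree there.

To check (a), let $x\in S^\circ$ lie over $y$, and take $x'$ from Lemma 7(1). Then $P'x'$ lies in the same ball, and $f'P'x'=fy+o(t)$. Hence $d(P'x',\psi y)=o(t)$, which gives (a).

To check (b), take two points of the enlarged domain in $B(y_0,5t(y_0))$. If both are in $O$, the estimate is known. If they are at least $t(y_0)$ apart, it follows from the bound $o(t(y_0))$. Otherwise both lie in $(O\cap5B_\alpha)\cup B_\alpha$ for one new ball $B_\alpha$. The estimate then holds for the coordinate pair of that ball by construction, and for the pair at $y_0$ by (8).

The number of colours is fixed, so the errors remain $o(1)$. ∎

### 4.3. The map of the stratum upstairs

**Claim 2.** *There is a map $\Theta:S^\circ\to S'$ with*
$$P'\Theta=\psi P,\qquad|\Theta-\Phi|=o(t),\qquad\operatorname{Lip}(\Theta-\mathrm{id})=o(1).$$

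*Proof.* Again we add one colour at a time. Suppose that $\Theta$ has these properties on $O\subset S^\circ$. Let $B_\alpha=B(x,t)$ have the next colour. Take a coordinate pair at $Px$, with its charts $\chi$ and $\chi'$.

On $O\cap5B_\alpha$, the function
$$h(p)=\sigma\big((\Theta p-p)-(\Phi x-x)\big)\in V_x$$
is $o(1)$-Lipschitz and of size $o(t)$. Extend it to $5B_\alpha$. For $p\in S^\circ\cap B_\alpha$, use (7) to define $\Theta p\in S'\cap B(\Phi x,20t)$ by
$$\chi'(\Theta p)=\chi(p)+\big((f'\psi-f)(Pp),\ h(p)\big).\tag{9}$$
This equation already holds on $O\cap5B_\alpha$, so the definitions agree. Its first component says that $f'P'\Theta p=f'\psi Pp$. Since $f'$ is injective on the relevant ball of $E'$, we get $P'\Theta p=\psi Pp$.

The last term of (9) is $o(1)$-Lipschitz and of size $o(t)$. By (6), for $p,q\in S^\circ$ in $(O\cap5B_\alpha)\cup B_\alpha$,
$$\Theta q-\Theta p=q-p+o(|q-p|),\qquad \Theta p-x'=p-x+o(t).$$
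The second formula gives $\Theta p=\Phi p+o(t)$.

The first formula gives the Lipschitz estimate for all new pairs with $d(p,q)<t(p)$. For pairs with $d(p,q)\ge t(p)$, the estimate follows from $|\Theta-\Phi|=o(t)$ and the smallness of $\Phi$. ∎

### 4.4. Closing the induction

The function $w=\Theta-\Phi$ on $S^\circ$ is $o(1)$-Lipschitz, and $|w|\le\delta t$ for some $\delta\to0$. Extend its coordinates to $K_2$ by McShane's theorem, and truncate them at $\pm\delta t(p)$. The extension is still $o(1)$-Lipschitz. Put
$$\hat\Phi=\Pi(\Phi+w).$$
These maps are small, because $(p,u)\mapsto\Pi(p+u)-p$ is smooth and vanishes for $u=0$.

We have $\hat\Phi=\Theta$ on $S^\circ$, $\hat\Phi=\Phi$ on $Z_{k-1}\cap K_2$, and $|\hat\Phi-\Phi|=o(t)$. So $\hat\Phi$ respects the strata as $(H_{k+1})$ requires. Since $t(q)\le t(p)+D(p,q)$, hypothesis $(H_k)$ gives
$$\mathcal E(p,q):=|D'(\hat\Phi p,\hat\Phi q)-D(p,q)|\le o(1)\big(D(p,q)+t(p)\big)\qquad(p,q\in K_2).\tag{10}$$

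Suppose that the estimate in $(H_{k+1})$ fails for $\hat\Phi$ on $K$. Then, along a subsequence, there are $p,q\in K$ and a fixed $\eta>0$ with
$$\mathcal E(p,q)>\eta r,\qquad r=D(p,q)+R_{k+1}(p).$$
By (10), $t(p)>0$ and $r=o(t(p))$.

Let $z\in Z_k$ be nearest to $p$, and let $\bar z\in L_z$ be nearest to $q$. Both distances are at most $r=o(R_k(p))$. Hence $z,\bar z\in S^\circ$ for large $i$. By Claim 2, the points $\hat\Phi z$ and $\hat\Phi\bar z$ lie in a single leaf in $S'$. In particular $r>0$, since otherwise $\mathcal E(p,q)=0$.

Write $p=\exp_z(r\xi)$ and $q=\exp_{\bar z}(r\bar\xi)$ with $|\xi|,|\bar\xi|\le1$. Let $t=t(z)$. For $s\in\{r,t\}$, put $p_s=\exp_z(s\xi)$ and $q_s=\exp_{\bar z}(s\bar\xi)$.

Proposition 5 applies to $P$ at $z$ up to scale $t$. By Lemma 7(1), it also applies to $P'$ at $\hat\Phi z$ up to scale $t$. So (4) and (5) give, for both values of $s$,
$$s^{-1}\mathcal E(p_s,q_s)=\big|d(dP'\xi',dP'\bar\xi')-d(dP\,\xi,dP\,\bar\xi)\big|+o(1).$$
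The main term does not depend on $s$. The left side exceeds $\eta$ for $s=r$, but it tends to $0$ for $s=t$ by (10). This contradiction proves $(H_{k+1})$, and with it Theorem 6. ∎

## 5. Proofs of the main theorems

### Proof of Theorem A

Otherwise there is a sequence $P_i$ in $\mathcal S$ in which no two terms are $(1+\varepsilon)$-equivalent. By Cheeger's injectivity radius estimate and one common rescaling, assume that $|\sec|\le1$ and $\operatorname{inj}\ge1$.

By Cheeger–Gromov compactness [Ps], after passing to a subsequence all the $M_i$ are one manifold $\Omega$, and their metrics converge in $C^1$. We may also assume that $m=\dim Y_i$ is constant and, by Arzelà–Ascoli, that $D_i$ converges uniformly. If $m=0$, the identity map already gives a contradiction.

If $m\ge1$, apply Theorem 6 with $P_i'=P_{i+1}$ and $K=\Omega$. For large $i$, the small map $\Phi_i$ is injective, and hence onto by invariance of domain. It changes the lengths of curves by factors $1+o(1)$, so it is $(1+o(1))$-bi-Lipschitz. By the estimate in Theorem 6, the rule $\Psi_i(P_ip)=P_i'\Phi_ip$ defines a $(1+o(1))$-bi-Lipschitz bijection of the bases. This is a contradiction. ∎

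### Proof of Theorem C

The case where $Y$ is a point is trivial. Otherwise apply Theorem 6 to the constant sequence $d_xP$ and the rescalings $iM\to iY$ of $P$. Take $\Omega=B(0,2)$ in normal coordinates at $x$, and $K=\bar B(0,1)$. This gives a small map $\Phi$ and an induced $(1+o(1))$-bi-Lipschitz map $\Psi$. Both are open on the open unit balls, by invariance of domain and the openness of $P$.

It remains to arrange that $\Phi(0)=x$. Let $k=k(y)$. The rescaled stratum $S_k$ of $P$ is $C^1$-close to a linear disc of dimension $\dim W_x$. The small map $\Phi$ sends $W_x\cap K$ into this stratum. By invariance of domain, as in (7), $\Phi(w)=x$ for some $w\in W_x$ with $|w|=o(1)$.

Translation by $w$ covers an isometry of $T_yY$, by Lemma 1. Precompose with this translation, restrict to $B(0,1/2)$, and scale back. ∎

### Proof of Theorem B(1)

Suppose that there is a sequence of pairwise inequivalent members. Rescaling by bounded factors, assume that all the bases equal one interval $[0,\ell]$. As in the proof of Theorem A, we obtain consecutive terms $P,P'$ on $\Omega$ and a small foliated homeomorphism $\Phi$. Reflecting the interval if necessary, we may assume that $\Phi$ matches the leaves over $0$, and those over $\ell$.

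Let $L=P^{-1}\{0,\ell\}$ and $L'=P'^{-1}\{0,\ell\}$. The function $P$ is the distance from $P^{-1}(0)$, and it is smooth off $L$ [KLR, proof of Lemma 2.1]. The same holds for $P'$.

For each $i$, mollify $\Phi|_L$ at a sufficiently small scale and project to $L'$. This gives a diffeomorphism $\varphi:L\to L'$ such that $\varphi-\mathrm{id}$ has size and Lipschitz constant $o(1)$. Corresponding normal spaces are therefore $o(1)$-close. Orthogonal projection followed by polar decomposition gives a smooth bundle isometry $J:\nu L\to\nu L'$ over $\varphi$ that is $o(1)$-close to the identity.

The map $\Gamma(\exp\xi)=\exp'(J\xi)$ satisfies $P'\Gamma=P$ near $L$. On a sufficiently thin tube, whose radius depends on $i$, the map $\Gamma-\mathrm{id}$ is $o(1)$-Lipschitz. Extend it by McShane's theorem, smooth it away from a thinner tube, and apply $\Pi$. We obtain a small diffeomorphism $\tilde\Phi$ that equals $\Gamma$ near $L$.

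Put $R=\min\{P,\ell-P\}$. The map $\tilde\Phi$ is $(1+o(1))$-bi-Lipschitz and matches the end leaves. Hence $|P'\tilde\Phi-P|\le\delta R$ for some positive $\delta\to0$. For $p\notin L$, set
$$s=\sqrt\delta\,R(p),\qquad q=\tilde\Phi p,\qquad p_1=\exp_p(s\nabla P),\qquad q_0=\exp'_q(-s\nabla P').$$
Then
$$d(\tilde\Phi p_1,q_0)\ge P'\tilde\Phi p_1-P'q_0=2s+o(s).$$
By (5), $\tilde\Phi p_1-q_0=s(\nabla P(p)+\nabla P'(q))+o(s)$. Both gradients are unit vectors, so they differ by $o(1)$. Thus $d(P'\tilde\Phi)=dP+o(1)$ off $L$.

For large $i$, the functions $F_\tau=(1-\tau)P+\tau P'\tilde\Phi$, with $\tau\in[0,1]$, have no critical points off $L$ and equal $P$ near $L$. We apply Moser's trick. The vector fields
$$-(\partial_\tau F_\tau)\,\nabla F_\tau/|\nabla F_\tau|^2$$
are smooth and vanish near $L$. Their flow $\phi_\tau$ satisfies $F_\tau\phi_\tau=P$. So $\tilde\Phi\phi_1$ is a diffeomorphism with $P'\tilde\Phi\phi_1=P$, a contradiction. ∎

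### Proof of Theorem B(2)

We show that the leaf space has a uniform lower volume bound. The argument extends the count of focal points in [KLR, Proposition 3.2]. Rescale so that $|\sec|\le1$ and $\operatorname{inj}\ge1$. We may assume that the codimension $m$ is positive.

By Cheeger finiteness, $|\pi_1M|$ is bounded. The lifted foliation on the universal cover has closed leaves [Ly, Theorem 1.2]. So the original leaves are compact, and the original leaf space is the quotient of the lifted one by $\pi_1M$. It therefore suffices to treat simply connected $M$.

Let $\Sigma$ be a section. It is totally geodesic, so it has the same bounds on curvature and injectivity radius. We use three facts from [AT]:

- The singular points in $\Sigma$ form a locally finite union of hypersurfaces.
- Each singular point on a horizontal geodesic from a regular leaf is a focal point of that leaf, since the parallel endpoint map sends it into a leaf of lower dimension.
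- For simply connected $M$, each component of the regular part of $\Sigma$ maps injectively and locally isometrically into the leaf space.

A geodesic of length $1/2$ has no conjugate points. By the Morse index theorem, it carries at most $n-1$ focal points of a leaf from which it starts normally. Divide a geodesic of length $1/2$ in $\Sigma$, starting at a regular point, into $n$ half-open pieces of length $\delta=1/(2n)$. At least one piece consists of regular points.

Fix $x\in\Sigma$. Let $G$ be the set of unit vectors over $B^\Sigma(x,1)$ whose geodesics are regular on $[0,\delta)$. The geodesic flow of $\Sigma$ preserves Liouville measure. So the measure of $G$ is at least $1/n$ times that of the unit tangent bundle over $B^\Sigma(x,1/2)$.

By Fubini and volume comparison, some fibre of $G$ has measure at least $c(n)>0$. The corresponding segments of length $\delta$ sweep out a connected set of regular points of volume at least $c'(n)>0$. This set injects into the leaf space, which gives the volume bound.

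Theorem A now gives the first assertion. In codimension one the base is an interval [KLR, Lemma 2.3], so part 1 gives the second. ∎

## References

[AT] M. M. Alexandrino, D. Töben, *Singular Riemannian foliations on simply connected spaces*, Differential Geom. Appl. 24 (2006); arXiv:math/0411415.

[BGP] Yu. Burago, M. Gromov, G. Perelman, *A. D. Alexandrov spaces with curvature bounded below*, Russian Math. Surveys 47 (1992).

[Ha] J. Harvey, *Equivariant Alexandrov geometry and orbifold finiteness*, J. Geom. Anal. 26 (2016).

[Ka] V. Kapovitch, *Perelman's stability theorem*, Surveys in Differential Geometry XI (2007).

[KL] V. Kapovitch, A. Lytchak, *The structure of submetries*, Geom. Topol. 26 (2022); arXiv:2007.01325.

[KLR] M. Krannich, A. Lytchak, M. Radeschi, *Isoparametric foliations and bounded geometry*, arXiv:2502.20191.

[LX] X. Li, S. Xu, *A parametrized compactness theorem under bounded Ricci curvature*, arXiv preprint (2017).

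[Ly] A. Lytchak, *Geometric resolution of singular Riemannian foliations*, Geom. Dedicata 149 (2010); arXiv:0904.2019.

[LW] A. Lytchak, B. Wilking, *Smoothness of submetries*, arXiv:2411.15324.

[MR] R. Mendes, M. Radeschi, *A slice theorem for singular Riemannian foliations, with applications*, Trans. Amer. Math. Soc. 371 (2019).

[OS] Y. Otsu, T. Shioya, *The Riemannian structure of Alexandrov spaces*, J. Differential Geom. 39 (1994).

[Pe] A. Petrunin, *Semiconcave functions in Alexandrov's geometry*, Surveys in Differential Geometry XI (2007); arXiv:1304.0292.

[Ps] S. Peters, *Convergence of Riemannian manifolds*, Compositio Math. 62 (1987).

[Ta] K. Tapp, *Finiteness theorems for submersions and souls*, Proc. Amer. Math. Soc. 130 (2002).

[Wu] J.-Y. Wu, *A parametrized geometric finiteness theorem*, Indiana Univ. Math. J. 45 (1996).
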